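# Finitely Generated Groups of Formal Diffeomorphisms and their $p$-adic Realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finitely generated group of formal power series tangent to the identity, over a field of characteristic zero, is isomorphic to a group of convergent series over a finite extension of $\mathbb Q_p$. This holds for every prime $p$, and for infinitely many $p$ no extension is needed. The group is also isomorphic to a group of complex series of any prescribed positive Gevrey order. Nothing is assumed about its relations. The proofs rest on a parametrization of solutions to arbitrary systems of word equations, which applies at singular solutions as well.

*Key words:* formal diffeomorphisms; word equations; $p$-adic analytic germs; small divisors; Gevrey series

## 1 Introduction

For a field $K$ of characteristic zero, let
$$G(K)=x+x^2K[[x]]$$
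be the group of formal diffeomorphisms tangent to the identity. Its finitely generated subgroups occur as holonomy groups of formal foliations, and they can have complicated relations. Écalle and Vallet [9] found non-commuting pairs that satisfy a relation, and studied their generic divergence over $\mathbb C$. Brudnyi [3] showed that $G(\mathbb C)$ contains every finitely generated fully residually free group. Cantat, Cerveau, Guirardel and Souto [4] realized surface groups by convergent germs over any complete, non-discrete valued field. They also observed that the $p$-adic case is particularly convenient, because $G(\mathbb Z_p)$ is a compact group acting on a fixed disk.

These results lead to a realization problem: is every finitely generated group of formal diffeomorphisms isomorphic to a group of convergent ones? Our main purpose is to solve this problem over $p$-adic fields.

**Theorem 1.1.** *Let $\Gamma$ be a finitely generated subgroup of $G(K)$. For every prime $p$, there is a finite extension $E$ of $\mathbb Q_p$ such that $\Gamma$ is isomorphic to a group of convergent series in $G(E)$. For infinitely many $p$ one can take $E=\mathbb Q_p$, and then $\Gamma$ acts faithfully on $\mathbb Z_p$ by analytic isometries.*

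In particular, for any fixed $p$, the finitely generated subgroups of $G(\mathbb C)$ are, up to isomorphism, exactly those of the compact groups $G(\mathcal O_E)$. Here $\mathcal O_E$ denotes the ring of integers of $E$.

We also obtain an archimedean counterpart. A complex series $x+\sum_{n\ge1}u_nx^{n+1}$ is *Gevrey of order $s$* if $|u_n|\le C^n(n!)^s$ for some $C$.

**Theorem 1.2.** *For every $s>0$, every finitely generated subgroup of $G(K)$ is isomorphic to a group of Gevrey series of order $s$ in $G(\mathbb C)$. If $K=\mathbb R$, these series can be chosen real.*

For algebraic coefficients, one realization works at all places simultaneously. This is an approximation theorem in the sense of Artin [1], which moreover introduces no new relations.

**Theorem 1.3.** *Let $\Gamma\subset G(\overline{\mathbb Q})$ be finitely generated, and let $M\ge1$. There are a number field $F$ and an injective homomorphism $\rho\colon\Gamma\to G(F)$ such that $\rho(\gamma)\equiv\gamma \bmod x^{M+1}$ for all $\gamma$. The series $\rho(\gamma)$ converge at every finite place of $F$, and are Gevrey of some finite order at every infinite place.*

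The closest earlier results are of two kinds. The embeddings in [3, 4] concern particular classes of groups and use their decompositions along abelian subgroups. We know of no earlier $p$-adic realization theorem for all finitely generated subgroups. The general question is suggested by [4], but we have not seen it posed explicitly.

For algebraic differential equations, on the other hand, formal solutions are Gevrey by a theorem of Maillet [12, 13]. When their coefficients are algebraic, they converge $p$-adically by a theorem of Sibuya and Sperber [16]. Those theorems do not apply to word equations, which have infinite order and several unknowns.

We discuss the method and its limits in Section 2. Section 3 introduces a class of maps containing all word maps, and Section 4 solves arbitrary systems of equations within that class. The estimates and the proofs of the three theorems are in Section 5, which ends with an example. Appendix A constructs the field embeddings that we need.

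## 2 Discussion of the results

This section explains informally where the difficulties lie and where our tools come from.

### 2.1 Changing the generators

The generators of $\Gamma$ may diverge arbitrarily fast. Changing the field does not cure this, since a rational coefficient such as $p^{-n^2}$ is fixed by every field embedding. So we have to deform the generators, keeping all their relations and creating no others.

We do this by placing them in a family $U(w)$, where $w$ is a tuple of free power series. Each relation of $\Gamma$ holds identically in $w$. We then choose $w$ with almost all coefficients equal to $0$ or $1$. The idea of obtaining a faithful representation as a generic member of a family is used in the same way in [4].

### 2.2 Singular solutions

There may be infinitely many relations, and their linearizations may be degenerate. We therefore do not apply an implicit function theorem to the relations themselves. We differentiate one of them until we reach an equation which the generators still satisfy, but whose linearization is nonzero. Solving this equation removes one unknown series, so the procedure terminates.

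This is modelled on elimination for differential equations [6, 15]. The work consists in finding a class of maps that survives each step and still allows estimates.

### 2.3 Small divisors

Each elimination step divides the $n$th coefficient by a polynomial in $n$. This polynomial can have roots in $\mathbb Z_p$, in which case its values at the integers become arbitrarily small. We expand solutions as sums over trees, as in [10], and count small divisors by the method of Siegel and Brjuno [17, 2]. For small divisors over non-archimedean fields in the linearization problem, see [11].

### 2.4 Scope

We only treat series tangent to the identity. For other linear parts, the divisors are exponential polynomials in $n$, and our Diophantine argument does not cover them. For $q$-difference equations, compare [7].

Theorem 1.2 makes no claim of convergence over $\mathbb C$. Nor do we address the problem of Cerveau and Garba Belko [8] on realization by $C^\infty$ germs.

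## 3 Admissible maps

Write $\mathfrak m=xK[[x]]$ and $\theta=x\frac{d}{dx}$. By a *multiplier* we mean a rational function $r\in K(T)$ without poles at the positive integers. It acts on $\mathfrak m$ by $r(\theta)x^n=r(n)x^n$. Let $\mathrm{Int}\subset\mathbb Q[T]$ be the ring of polynomials that take integer values on $\mathbb Z$.

### 3.1 Terms and families

**Definition 3.1** (term). A *term* in the variables $u_1,\dots,u_k$ is a finite rooted planar tree, with an extra edge issuing from the root, subject to the following conditions.

1. Every vertex other than a leaf has at least two children.
2. Every leaf is labelled by $x$ or by one of the variables.
3. Every edge $e$, including the root edge, is labelled by a multiplier $s_e$ and a polynomial $b_e\in\mathrm{Int}$.

A term is evaluated at $u\in\mathfrak m^k$ by working from the leaves to the root. A vertex multiplies its inputs, and an edge $e$ applies $(s_eb_e)(\theta)$. The *size* $\ell(A)$ of a term $A$ is its number of leaves. Its *heights* are
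$$h_n(A)=\prod_e\max\{1,|b_e(1)|,\dots,|b_e(n)|\}.$$

A term of size $\ell$ has fewer than $2\ell$ edges, and its values are divisible by $x^\ell$. Whenever two consecutive edges are merged, we multiply their labels. This does not increase the heights.

**Definition 3.2** (admissible map). A family of terms, with repetitions allowed, is *admissible* if the following holds.

- (A1) The multipliers $s_e$ of all its terms lie in one finite set.
- (A2) For some $B$ and all $1\le\ell\le n$, we have $\sum_{\ell(A)=\ell}h_n(A)\le(2n)^{B\ell}$.

By (A2), there are finitely many terms of each size, so their sum defines a map $\Phi\colon\mathfrak m^k\to\mathfrak m$. We call such maps *admissible*. A map to $\mathfrak m^j$ is admissible if its components are.

The coefficient of $x^n$ in $\Phi(u)$ is a polynomial in the coefficients of $u$ of degree at most $n$. We write $\partial_{i,a}$ for the derivative with respect to the coefficient of $x^a$ in $u_i$.

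Finite families are admissible, and so are subfamilies and finite unions of admissible families.

### 3.2 Operations

**Lemma 3.3** (substitution and differentiation). *Compositions of admissible maps are admissible. If $\Phi$ is admissible, so is $\partial_{i,a}\Phi$.*

*Proof.* To compose maps, graft terms of the inner maps onto the variable leaves of terms of the outer map. Each graft merges two edges, so (A1) is preserved.

A resulting term of size $\ell$ comes from an outer term of size $\ell_0\le\ell$ and inner terms whose sizes add up to $\ell$. Here an $x$-leaf counts as an inner term of size one. There are at most $2^\ell$ possible lists of sizes. For a common constant $B$, the sum of heights is thus at most $2^\ell(2n)^{2B\ell}$, which gives (A2).

To differentiate, replace one leaf $u_i$ by the monomial $x^a$, in all possible ways. A term of size $\ell$ gives at most $\ell$ new terms, with the same heights and of size $\ell+a-1$. ∎

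In particular, products of admissible maps are admissible, and we may apply multipliers to them.

**Lemma 3.4** (division). *Suppose that $\Phi$ is given by an admissible family in which every term has at least $D+1$ leaves labelled $x$. Then $x^{-D}\Phi$ is given by an admissible family in which every term has a leaf labelled $x$.*

*Proof.* We show how to remove one factor $x$, and then repeat $D$ times. In each term, choose an $x$-leaf. Its edge contributes a scalar $s_e(1)b_e(1)$. Delete this leaf and its edge, and put the scalar on the root edge. Because
$$r(\theta)(xf)=x\,r(\theta+1)f,$$
we replace $T$ by $T+1$ in all labels on the path from the deleted leaf to the root, including the root edge. If a vertex is left with one child, merge its two edges.

Condition (A1) is preserved. The new term $A'$ satisfies $\ell(A')=\ell(A)-1$ and $h_n(A')\le h_{n+1}(A)$. Now (A2) follows from $(2n+2)^{B(\ell+1)}\le(2n)^{4B\ell}$. ∎

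**Lemma 3.5** (fixed points). *Let $\Theta(y,w)$, for $y\in\mathfrak m$ and $w\in\mathfrak m^k$, be given by an admissible family in which every term has a leaf not labelled $y$. Then $y=\Theta(y,w)$ has a unique solution $y=Y(w)$, and $Y$ is admissible.*

*Proof.* If $y\equiv y'\bmod x^j$, then $\Theta(y,w)\equiv\Theta(y',w)\bmod x^{j+1}$. This gives existence and uniqueness.

Consider all finite trees obtained by starting with a term of $\Theta$ and grafting terms of $\Theta$ onto $y$-leaves until none remains. We call the terms used the *layers* of the tree. A layer with a $y$-leaf has at least two leaves, so its root edge differs from its leaf edges. Hence each edge of the tree is merged from at most two edges, and (A1) holds.

Suppose that the tree has size $\ell$. Every layer contributes a leaf to it, so there are at most $\ell$ layers. Each layer has size at most $\ell$, and their sizes add up to at most $2\ell$. The tree is determined by the list of its layers in depth-first order, and there are at most $4^\ell$ lists of sizes. The sum of heights is therefore at most $4^\ell(2n)^{2B\ell}$, which proves (A2).

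By construction, the sum of this family solves the equation. ∎

**Example 3.6** (word maps). Write elements of $G(K)$ as $x(1+u)$, with $u\in\mathfrak m$. The composite of $x(1+u)$ and $x(1+v)$ is $x(1+u*v)$, where
$$u*v=v+(1+v)\sum_{j\ge0}v^j\binom{\theta}{j}u. \tag{3.1}$$
Indeed, the sum is the expansion of $u(x(1+v))$. There are at most three terms of each size $\ell$, with heights at most $n^\ell$, so $*$ is admissible.

By Lemma 3.3, every word $W$ in $k$ letters, without inverses, defines an admissible map $\Phi_W$ by
$$W\bigl(x(1+u_1),\dots,x(1+u_k)\bigr)=x\bigl(1+\Phi_W(u)\bigr).$$

### 3.3 Symbols

The next lemma is the reason for using rational multipliers. It shows that a nonzero derivative cannot be confined to finitely many coefficients.

**Lemma 3.7** (symbols). *Fix an admissible map $\Phi$, a point $u\in\mathfrak m^k$ and indices $i_1,\dots,i_m$, with $m\ge1$. There are rational functions $P_j(T_1,\dots,T_m)$, $j\ge0$, defined at all tuples of positive integers, such that*
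$$\partial_{i_1,a_1}\cdots\partial_{i_m,a_m}\Phi(u)=\sum_{j\ge0}P_j(a_1,\dots,a_m)\,x^{j+a_1+\dots+a_m}.$$
*The function $P_j$ depends only on the coefficients of $u$ of degree at most $j$.*

*Proof.* The derivative is obtained by marking $m$ distinct leaves of a term, with labels $u_{i_1},\dots,u_{i_m}$, and inserting $x^{a_1},\dots,x^{a_m}$ there. Expand the other leaves into monomials, and let $j$ be the sum of their degrees. For fixed $j$, there are finitely many choices, since the term has size at most $j+m$.

In each choice, an edge $e$ contributes $(s_eb_e)\bigl(c+\sum_{\nu\in J}a_\nu\bigr)$. Here $J$ is the set of marked leaves feeding into $e$, and $c$ is the total degree of the other leaves feeding into it. The argument is a positive integer. Hence this factor is a rational function of $a_1,\dots,a_m$ whose denominator does not vanish at positive integers. ∎

If $\Phi$ is not the zero map, then one of its coefficients is a nonzero polynomial. Since $K$ has characteristic zero, at any point either $\Phi$ or one of its derivatives is nonzero.

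## 4 Parametrization of solutions

### 4.1 Elimination

**Theorem 4.1** (parametrization). *Let $\mathcal E$ be any set of admissible maps $\mathfrak m^k\to\mathfrak m$, and let $u^0$ be a common zero. There are an integer $0\le k'\le k$, an admissible map $U\colon\mathfrak m^{k'}\to\mathfrak m^k$ and a point $w^0\in\mathfrak m^{k'}$ such that*
$$U(w^0)=u^0,\qquad \Phi\circ U=0\quad\text{for all }\Phi\in\mathcal E.$$

*Proof.* We use induction on $k$. If all members of $\mathcal E$ are zero, as is automatic for $k=0$, let $U$ be the identity.

Otherwise, choose a nonzero $\Phi\in\mathcal E$ and a derivative of least order which does not vanish at $u^0$. This order is positive. Omitting one differentiation gives an admissible map $\Psi$ with $\Psi(u^0)=0$ and with a nonzero first derivative at $u^0$. By Lemma 3.7,
$$\partial_{i,a}\Psi(u^0)=\sum_{j\ge0}P_{i,j}(a)\,x^{a+j}.$$
Let $d$ be the least index for which some $P_{i,d}$ is nonzero. After renumbering, $P_{k,d}\neq0$. Choose $N>d$ such that $P_{k,d}(a)\ne0$ for all integers $a>N$.

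Let $\bar u$ be the truncation of $u^0$ to degrees at most $N+d$. Then $u^0=\bar u+x^Nv^0$, with $v^0\in\mathfrak m^k$. Expand $\Psi(\bar u+x^Nv)$ into terms as in Lemma 3.3, writing each monomial $x^j$ with $j$ leaves. We sort the terms by their number of variable leaves.

1. The terms without variable leaves add up to $\Psi(\bar u)$, which is divisible by $x^{N+d+1}$. Such a term of size $j$ is a multiple of $x^j$. Hence those of size at most $N+d$ add up to zero.
2. A term with one variable leaf $v_i$ has $N+j$ leaves labelled $x$, for some $j\ge0$. For fixed $i$ and $j\le d$, these terms add up to $x^{N+j}P_{i,j}(\theta+N)v_i$. This uses the last statement of Lemma 3.7. The sum vanishes if $j<d$.
3. A term with at least two variable leaves has at least $2N>N+d$ leaves labelled $x$.

All terms not accounted for by the sums in 1 and 2 thus have at least $N+d+1$ leaves labelled $x$. Lemma 3.4 gives
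$$\Psi(\bar u+x^Nv)=x^{N+d}\Bigl(\sum_{i=1}^kP_{i,d}(\theta+N)v_i+\Theta(v)\Bigr),$$
where $\Theta$ is admissible and each of its terms has an $x$-leaf.

By the choice of $N$, the function $1/P_{k,d}(T+N)$ is a multiplier. So the equation $\Psi(\bar u+x^Nv)=0$ is equivalent to
$$v_k=-P_{k,d}(\theta+N)^{-1}\Bigl(\sum_{i<k}P_{i,d}(\theta+N)v_i+\Theta(v)\Bigr).$$
Every term on the right has a leaf not labelled $v_k$. By Lemma 3.5, the unique solution is $v_k=Y(v')$, where $v'=(v_1,\dots,v_{k-1})$ and $Y$ is admissible. Put
$$V(v')=\bar u+x^N\bigl(v',Y(v')\bigr).$$
Uniqueness shows that $V$ sends $(v^0_1,\dots,v^0_{k-1})$ to $u^0$.

Apply the induction hypothesis to the maps $\Phi\circ V$, $\Phi\in\mathcal E$, at this point. If $U'$ is the resulting parametrization, then $U=V\circ U'$ has the required properties. ∎

**Remark 4.2.** We do not claim that $U$ covers all solutions near $u^0$, since $\Psi$ need not vanish on all of them. It suffices that $U$ passes through $u^0$. Every inequation satisfied by $u^0$ then holds somewhere in the family.

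### 4.2 Choice of the free series

**Proposition 4.3** (bounded generic points). *Let $\Phi_1,\Phi_2,\dots$ be nonzero admissible maps on $\mathfrak m^k$. Given $w^0\in\mathfrak m^k$ and $M\ge1$, there is $w\equiv w^0\bmod x^{M+1}$ such that all coefficients of $w$ of degree greater than $M$ lie in $\{0,1\}$, and $\Phi_j(w)\ne0$ for every $j$.*

*Proof.* We first show the following. Given a nonzero admissible $\Phi$, a point $z\in\mathfrak m^k$ and an integer $N$, there is a tuple of polynomials $h$, with coefficients in $\{0,1\}$ and only in degrees greater than $N$, such that $\Phi(z+h)\neq0$.

If $\Phi(z)\ne0$, take $h=0$. Otherwise some derivative of order $m\ge1$ is nonzero at $z$, so one of its symbols $P_j$ in Lemma 3.7 is nonzero. Choose distinct integers $a_1,\dots,a_m>\max(N,j)$ with $P_j(a_1,\dots,a_m)\ne0$. Let $h_\nu$ be the tuple with $x^{a_\nu}$ in position $i_\nu$ and zeros elsewhere. Consider
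$$\sum_{J\subset\{1,\dots,m\}}(-1)^{m-|J|}\,\Phi\Bigl(z+\sum_{\nu\in J}h_\nu\Bigr). \tag{4.1}$$
In the Taylor expansion at $z$, only terms involving every $h_\nu$ survive this sum. Those involving some $h_\nu$ twice have order at least $a_1+\dots+a_m+\min_\nu a_\nu$. Hence the coefficient of $x^{j+a_1+\dots+a_m}$ in (4.1) is $P_j(a_1,\dots,a_m)\ne0$. One of the summands is therefore nonzero, as claimed.

Now start with the truncation of $w^0$ to degrees at most $M$, and apply the claim to $\Phi_1,\Phi_2,\dots$ in turn. At each step, take $N$ larger than $M$, than the degrees used so far, and than the orders of the nonzero values already obtained. The $x$-adic limit is the required $w$. ∎

## 5 Realization of finitely generated groups

Throughout, the $p$-adic absolute value is normalized by $|p|=1/p$.

**Definition 5.1** (Diophantine embedding). Let $F$ be a field of characteristic zero, and let $P\in F[T]$ have no positive integer roots. An embedding $\sigma\colon F\to\overline{\mathbb Q}_p$ is *Diophantine for $P$* if there are $c,\tau>0$ with
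$$|\sigma(P(m))|\ge c\,m^{-\tau}\qquad\text{for all integers }m\ge1.$$

### 5.1 Growth of coefficients

Assign a positive integer degree to each leaf of a term. The *degree* of an edge is the sum of the degrees of the leaves feeding into it. Since each non-leaf vertex has at least two children, degrees increase strictly towards the root.

**Lemma 5.2** (counting small divisors). *Let $\alpha\in\overline{\mathbb Q}_p$ satisfy $|m-\alpha|\ge c\,m^{-\tau}$ for all integers $m\geq1$. There is a constant $C$ such that, for every term and every assignment of total degree $n$,*
$$\prod_e|\deg e-\alpha|^{-1}\le C^n.$$

*Proof.* We may assume $c\le1\le\tau$. For $0<\varepsilon\le1$, call $e$ *critical* if $|\deg e-\alpha|<\varepsilon$, and put $L=(c/\varepsilon)^{1/\tau}\le1/\varepsilon$.

A critical edge has degree at least $L$. If one critical edge is a proper descendant of another, their degrees differ by a positive integer of $p$-adic absolute value less than $\varepsilon$. This integer exceeds $1/\varepsilon$, and hence exceeds $L$.

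Make the critical edges into a forest, in which the children of $e$ are its nearest critical descendants. To each critical edge attach its degree minus the sum of the degrees of its children. These numbers are nonnegative and add up to at most $n$. The number attached to an edge with at most one child is at least $L$, so there are at most $n/L$ such edges. In a finite forest, the nodes with at least two children are no more numerous than the childless ones. So at most $2n/L$ edges are critical.

Applying this with $\varepsilon=2^{-j}$ for all $j\ge0$ gives
$$\sum_e\log_2|\deg e-\alpha|^{-1}\le\sum_{j\ge0}\#\{e:|\deg e-\alpha|<2^{-j}\}\le2n\sum_{j\ge0}(c\,2^j)^{-1/\tau}.$$
The last series converges. ∎

**Proposition 5.3** (estimates). *Let $\Phi$ be given by an admissible family whose multipliers lie in $F(T)$. Let $P\in F[T]$ be a common denominator for them, without positive integer roots. Suppose that the coefficients of $w$ lie in a finite subset of $F$, and write $\Phi(w)=\sum_n c_nx^n$.*

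1. *If $\sigma\colon F\to\overline{\mathbb Q}_p$ is Diophantine for $P$, then $|\sigma(c_n)|\le C^n$ for some $C$.*
2. *If $\sigma\colon F\to\mathbb C$ is any embedding, then $|\sigma(c_n)|\le C^n(n!)^s$ for some $C$ and $s$.*

*Proof.* We omit $\sigma$ from the notation. The coefficient $c_n$ is a finite sum over terms and over assignments of total degree $n$, in which $x$-leaves have degree one. Each summand is a product of at most $n$ coefficients of $w$ and of the fewer than $2n$ factors
$$s_e(\deg e)\,b_e(\deg e).$$

In case 1, we have $|b_e(m)|\le1$ for all $m$, and $|s_e(m)|\le C_1|P(m)|^{-1}$ by (A1). Factor $P$ over $\overline{\mathbb Q}_p$. All its linear factors are bounded on $\mathbb Z$, so each root satisfies the hypothesis of Lemma 5.2. That lemma bounds every summand by $C^n$, and the ultrametric inequality bounds their sum.

In case 2, (A1) gives $|s_e(m)|\le(2m)^{B_1}$ for some $B_1$. Each term has at most $2^n$ assignments of total degree $n$. If $C_1\ge1$ bounds the coefficients of $w$, then (A2) yields
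$$|c_n|\le\sum_{\ell=1}^n2^nC_1^{\ell}(2n)^{(2B_1+B)\ell}\le(2n)^{B_2n}$$
for some $B_2$. Since $n^n\le e^nn!$, this is the desired estimate. ∎

### 5.2 Proof of the main theorems

Convergent series form a subgroup of $G(E)$ for every $p$-adic field $E$. Also, complex Gevrey series of a fixed order $s$ are closed under composition. To see this, suppose that $|u_n|,|v_n|\le C^n(n!)^s$. The coefficient of $x^m$ in $(1+v)^{j+1}$ is at most $2^{m+j}C^m(m!)^s$. Now use $j!\,m!\le(j+m)!$ in the composite of $x(1+u)$ and $x(1+v)$.

**Theorem 5.4** (approximation). *Let $\Gamma\subset G(K)$ be finitely generated, and let $M\ge1$. There are a finitely generated subfield $F\subset K$, a polynomial $P\in F[T]$ without positive integer roots, and an injective homomorphism $\rho\colon\Gamma\to G(F)$ with the following properties.*

1. *For all $\gamma\in\Gamma$, we have $\rho(\gamma)\equiv\gamma\bmod x^{M+1}$.*
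2. *Every embedding $F\to\overline{\mathbb Q}_p$ that is Diophantine for $P$ takes $\rho(\Gamma)$ to a group of convergent series.*
3. *Every embedding $F\to\mathbb C$ takes $\rho(\Gamma)$ to a group of Gevrey series of some finite order.*

*Proof.* Choose generators $g_i=x(1+u_i^0)$, $1\le i\le k$, forming a set closed under inversion. Then every element of $\Gamma$ is a word in the $g_i$ without inverses. Apply Theorem 4.1 at $u^0$ to
$$\mathcal E=\{\Phi_W : W(g)=\mathrm{id}\}.$$
We obtain $U$ and $w^0$. If $W(g)\ne\mathrm{id}$, the admissible map $\Phi_W\circ U$ is nonzero, because it does not vanish at $w^0$. Choose $w$ by Proposition 4.3 for these countably many maps, and set
$$g_i'=x\bigl(1+U_i(w)\bigr).$$
Then $W(g')=\mathrm{id}$ if and only if $W(g)=\mathrm{id}$.

Suppose that $W(g)=W'(g)$, and let $W''$ be a word representing the inverse of this element. Both $WW''$ and $W'W''$ vanish on $g'$, in the sense that they evaluate to the identity. Hence $W(g')=W'(g')$. So $g_i\mapsto g_i'$ defines a homomorphism $\rho$, and it is injective. Property 1 follows from $w\equiv w^0\bmod x^{M+1}$.

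Let $F$ be generated by the coefficients of the finitely many multipliers occurring in $U$, written in lowest terms with monic denominators, and by the coefficients of $w$. The latter form a finite set, so $F$ is finitely generated. Let $P$ be the product of the denominators. Proposition 5.3 gives properties 2 and 3 for the generators $g_i'$, and closure under composition gives them for all of $\rho(\Gamma)$. ∎

*Proof of Theorem 1.1.* Combine Theorem 5.4 with Lemma A.2 below. This gives the realizations over finite extensions $E$ of $\mathbb Q_p$, and over $\mathbb Q_p$ for infinitely many $p$.

The generators now have the form $x+\sum u_nx^{n+1}$ with $|u_n|\le C^n$. Conjugation by $x\mapsto p^jx$ replaces $u_n$ by $p^{jn}u_n$. For large $j$ we therefore have $u_n\in p^n\mathcal O_E$. The series with this property form a subgroup of $G(\mathcal O_E)$, namely its conjugate by the dilation $x\mapsto px$.

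Such series converge on $\mathcal O_E$ and act on it by isometries. The action is faithful, because a nonzero power series converging on $\mathcal O_E$ has only finitely many zeros there. ∎

*Proof of Theorem 1.2.* The field $F$ of Theorem 5.4 embeds in $\mathbb C$. If $K=\mathbb R$, we use the inclusion. This realizes $\Gamma$ by Gevrey series of some order $s_0$.

For a positive integer $q$, the map
$$x\bigl(1+u(x)\bigr)\longmapsto x\bigl(1+u(x^q)\bigr)^{1/q}$$
is an injective homomorphism. Indeed, the image $\tilde f$ of $f$ is the unique series tangent to the identity with $\tilde f(x)^q=f(x^q)$. The map also preserves real coefficients.

If $|u_n|\le C^n(n!)^{s_0}$, the $n$th coefficient of $(1+u)^{1/q}$ is at most $(2C)^n(n!)^{s_0}$. This follows from the binomial series and $\bigl|\binom{1/q}{j}\bigr|\le1$. Since $(n!)^q\le(qn)!$, the image is Gevrey of order $s_0/q$. Choose $q\geq s_0/s$. ∎

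*Proof of Theorem 1.3.* For $K=\overline{\mathbb Q}$, the field $F$ of Theorem 5.4 is a number field. By Lemma A.2, all its $p$-adic embeddings are Diophantine. ∎

### 5.3 The rigid case

We call $\Gamma\subset G(K)$ *rigid* if, for some $M$, every homomorphism $\Gamma\to G(K)$ congruent to the inclusion modulo $x^{M+1}$ is conjugate to the inclusion in $G(K)$. For such a group, the homomorphism of Theorem 5.4 is a change of coordinate. We obtain the following consequence.

**Corollary 5.5.** *A rigid finitely generated group with algebraic coefficients can be conjugated to a group over a number field that converges at every finite place and is Gevrey at every infinite place.*

**Example 5.6** (a rigid relation). Write $[f,g]=fgf^{-1}g^{-1}$, and consider the equation
$$[a,[a,[a,b]]]=[b,[a,b]],\qquad a=x+x^2+\cdots,\quad b=x-6x^3+\cdots, \tag{5.1}$$
which is of the kind studied in [9].

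If $f=x+\alpha x^{i+1}+\cdots$ and $g=x+\beta x^{j+1}+\cdots$, then $[f,g]=x+(i-j)\alpha\beta x^{i+j+1}+\cdots$. So both sides of (5.1) begin with $x+36x^6$.

For $n\ge1$, say that $f$ is *changed by $\lambda$ at level $n$* if we add $\alpha\lambda x^{i+n+1}$ and terms of higher order to it. Suppose that $i\ne j$, and change $f$ and $g$ at level $n$ by $\lambda$ and $\mu$. The identity $[\varphi f,g]=\varphi[f,g]\varphi^{-1}[\varphi,g]$ shows that $[f,g]$ changes at level $n$ by
$$\lambda+\mu+\frac{n(\lambda-\mu)}{i-j}.$$

Changing $(a,b)$ by $(1,1)$ thus changes the two sides of (5.1) by $4+\frac{7n}{6}+\frac{n^2}{6}$ and $3+n$. Their difference is
$$\frac{n^2+n+6}{6}\ne0.$$
Conjugation by $x+x^{n+1}$ changes $(a,b)$ by $(n-1,n-2)$, and these two vectors form a basis. Working level by level, we see that (5.1) has a solution over $\mathbb Q$, unique up to conjugation. The group it generates is non-abelian and rigid.

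By Theorem 5.4 and Lemma A.2, some rational solution of (5.1) converges over every $\mathbb Q_p$. The recursion does involve small divisors: $n^2+n+6$ has roots in $\mathbb Z_p$ whenever $p$ is odd and $-23$ is a nonzero square modulo $p$.

## A Diophantine embeddings

Here we add a Diophantine condition to the embedding theorem of Lech and Cassels [14, 5]. Let $\mu$ be the Haar probability measure on $\mathbb Z_p^r$. For a polynomial $f$, let $\|f\|$ be the largest $p$-adic absolute value of its coefficients.

**Lemma A.1** (small values). *Given $r,D\ge1$, there are $C,\delta>0$ such that*
$$\mu\{t\in\mathbb Z_p^r:|f(t)|\le\varepsilon\|f\|\}\le C\varepsilon^\delta$$
*for all $0<\varepsilon<1$ and all nonzero $f\in\mathbb Q_p[t_1,\dots,t_r]$ of degree at most $D$.*

*Proof.* Let $r=1$, and normalize $\|f\|=1$. By Gauss's lemma, up to a unit, $f$ is a product of at most $D$ factors $a_jt-b_j$ over $\overline{\mathbb Q}_p$, with $\max(|a_j|,|b_j|)=1$. If $|f(t)|\le\varepsilon$, then one of these factors has absolute value at most $\varepsilon^{1/D}<1$. This forces $|a_j|=1$, and confines $t$ to a set of diameter at most $\varepsilon^{1/D}$. The total measure is at most $D\varepsilon^{1/D}$.

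For $r>1$, regard $f$ as a polynomial in $t_r$, and choose a coefficient $f_0(t_1,\dots,t_{r-1})$ with $\|f_0\|=\|f\|$. Apply induction to the set where $|f_0|\le\varepsilon^{1/2}\|f\|$. Outside this set, apply the one-variable case with $\varepsilon^{1/2}$. Fubini's theorem gives the result. ∎

**Lemma A.2** (existence of embeddings). *Let $F$ be a finitely generated field of characteristic zero, and let $P\in F[T]$ have no positive integer roots.*

1. *If $F$ is a number field, every embedding $F\to\overline{\mathbb Q}_p$ is Diophantine for $P$.*
2. *For every $p$, there is an embedding of $F$ into a finite extension of $\mathbb Q_p$ that is Diophantine for $P$.*
3. *For infinitely many $p$, there is such an embedding into $\mathbb Q_p$.*

*Proof.* Let $t=(t_1,\dots,t_r)$ be a transcendence basis of $F$ over $\mathbb Q$. Take the norm of $P$ from $F$ to $\mathbb Q(t)$ and clear denominators. This gives $Q\in\mathbb Z[t,T]$, divisible by $P$ in $F[T]$, such that $Q(t,m)$ is a nonzero polynomial in $t$ for each integer $m\ge1$. Under any $p$-adic embedding, the quotient $Q/P$ is bounded on $\mathbb Z$. So it suffices to bound $|Q(t,m)|$ from below.

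Let $D$ bound the degree of $Q$. The polynomial $Q(\cdot,m)$ has a nonzero integer coefficient of ordinary size $O(m^D)$. Hence
$$\|Q(\cdot,m)\|\ge c\,m^{-D}.$$
For $r=0$, this proves statement 1, and with it statement 2.

For $r\geq1$, apply Lemma A.1 with $\varepsilon=m^{-2/\delta}$ and use the Borel–Cantelli lemma. For almost every $z\in\mathbb Z_p^r$, we get
$$|Q(z,m)|\ge c\,m^{-D-2/\delta}\qquad\text{for all large }m.$$
Almost every $z$ also has algebraically independent coordinates, so that $Q(z,m)\neq0$ for all $m\geq1$. For such $z$, the assignment $t\mapsto z$ embeds $\mathbb Q(t)$ in $\mathbb Q_p$. Every extension of this embedding to $F$ is Diophantine for $P$, which proves statement 2.

Finally, write $F=\mathbb Q(t)(\eta)$, where the minimal polynomial $H(t,Y)$ of $\eta$ is monic with coefficients in $\mathbb Z[t]$. Choose $z^0\in\mathbb Z^r$ at which its discriminant is nonzero. A nonconstant integer polynomial has a root modulo infinitely many primes, so $H(z^0,Y)$ has a simple root modulo infinitely many $p$.

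For such $p$ and every $z\equiv z^0\bmod p$, Hensel's lemma gives a root of $H(z,Y)$ in $\mathbb Z_p$. If $r=0$, this proves statement 3. If $r\ge1$, these $z$ form a set of positive measure, so one of them has the properties of the preceding paragraph. ∎
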